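\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,tikz-cd}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{const}[thm]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\id}{\mathrm{id}}
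\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\lSch}{\mathrm{lSch}}
\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\eSm}{\mathrm{eSm}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Log motivic exceptional direct images via nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park's theorem that motives over fs log schemes satisfy the support property and therefore admit exceptional direct image functors. The proof uses neither log Gysin isomorphisms nor divided log spaces. It applies to all log motives as well as to the exact log smooth ones, and it shows that one axiom of the theory is redundant.
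\end{abstract}
\maketitle

\section{Introduction}

In a six-functor formalism for schemes, the functor $f_!$ is built from a compactification of $f$: one extends by zero along an open immersion and then takes a proper direct image. The outcome is independent of the compactification because proper direct images commute with extension by zero. Deligne \cite{SGA4} argued in this way for \'etale sheaves. In the motivic setting this commutation is called the \emph{support property}, and it is due to Ayoub \cite{Ayo07} and Cisinski-D\'eglise \cite{CD19}.

\

Log geometry has a new kind of proper morphism, namely the morphism $p_X\colon X\to \ul{X}$ that forgets the log structure. Nakayama \cite[\S 5.4]{Nak97} incorporated such morphisms into the definition of $f_!$ for log \'etale cohomology. Park \cite{Par} did the same for the $\A^1$-invariant log motives of \cite{logA1}, and his result underlies the six-functor formalisms in \cite{logsix} and \cite{ket}. The aim of this paper is to give a short proof of it.

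\subsection{Support property}

Let $\sT$ be a log motivic $\infty$-category (Definition \ref{ax}), for example $\SH$. Let $\sT^\ex\subset \sT$ be the part generated by the motives of exact log smooth morphisms.

\begin{thm}[Theorem \ref{main}]
\label{intro.1}
Let
\begin{equation}
\label{square}
\begin{tikzcd}
U'\ar[r,"j'"]\ar[d,"g"']&X\ar[d,"f"]\\
U\ar[r,"j"]&S
\end{tikzcd}
\end{equation}
be a cartesian square in $\lSch/B$, where $j$ is an open immersion and $f$ is proper. Then $Ex\colon j_\sharp g_*\to f_*j'_\sharp$ is an isomorphism, both for $\sT$ and for $\sT^\ex$.
\end{thm}

\begin{thm}[Theorem \ref{shriek}]
\label{intro.2}
Both $\sT$ and $\sT^\ex$ admit functors $f_!$ for compactifiable $f$, coherently compatible with composition, such that $f_!\simeq f_*$ for proper $f$ and $f_!\simeq f_\sharp$ for open immersions $f$. They commute with every base change for $\sT$, and with $\Q$-integral base change for $\sT^\ex$.
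\end{thm}

For $\sT^\ex$, these are \cite[Theorems 3.6.7, 3.7.5]{Par}. We make no compact generation assumption. We also do not assume the second to last axiom of \cite[Definition 2.1.1]{Par}, which we recover in Corollary \ref{redundant}. We do not revisit the examples or the projection formula in \cite{Par}.

\subsection{Method and earlier work}

The proof in \cite{Par} rests on the purity theorem \cite[Theorem 5.2.11]{logGysin} for a degenerating projective line $W$, which is obtained from log Gysin isomorphisms on the divided log spaces of \cite{divspc}. It then passes through two universal variants of the support property, Kummer base change, and a projection formula.

We avoid all of these. The support property says that a direct image vanishes on a given closed subset, and vanishing passes to retracts. It is therefore enough to produce two retractions.
\begin{enumerate}
\item The direct image along a node $xy=t$ is, up to a twist, a retract of a functor $f_\sharp k_*$ with $f$ log smooth and $k$ a closed immersion. The reason is that $W$ becomes contractible when a point is removed.
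\item For $\pi\colon S\times \pt_\N\to S$, the functor $\pi^*\pi_*$ is a retract of a direct image along the node $xy=t^2$. The reason is that $\pi$ behaves like a $\G_m$-torsor, and this node contains a copy of $\G_m$.
\end{enumerate}
Both rely on one computation with simplicial cones. The only substantial motivic theorem that we import is the support property for ordinary schemes.

\

Several ideas come from elsewhere. The curve $W$ is taken from \cite{logGysin}, and Proposition \ref{toric} is an elementary relative of \cite[Theorem 3.2.4]{logGysin}. From \cite[\S 3]{Par} we keep the division into nodes and log points, the use of the conservativity of $\pi^*$, the reduction to $p_X$ by testing on generators, and the formal passage to $f_!$ through \cite{LZ}. Step (1) is one half of the unit and counit argument for duality on $\P^1$ due to Voevodsky, R\"ondigs, and Ayoub; see \cite[\S 2.4]{CD19}, and \cite{Zav} for an abstract form. Proposition \ref{generators} is in the spirit of the generation theorems in \cite{Ayo15} and \cite[\S 2.5]{Par}, and its use of a torus is Olsson's description of log smoothness \cite{Ols} written in coordinates.

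\subsection*{Notation and conventions}

We follow \cite{Ogu} for log geometry. As in \cite{logA1}, log structures are Zariski log structures. Fiber products are taken among fs log schemes, and $\A_P$, $\G_m$, and all products are taken over $B$. Sections of log structures are written multiplicatively, and the same letter denotes the associated function. A closed subset is given the reduced scheme structure and the induced log structure.

\medskip
\begin{tabular}{l|l}
$B$ & a finite dimensional noetherian scheme\\
$\Sch/B$, $\lSch/B$ & schemes, fs log schemes of finite type over $B$\\
$\lSm$, $\eSm$ & log smooth, exact log smooth morphisms\\
$p_X$ & the morphism $X\to\ul{X}$ to the underlying scheme\\
$\partial X$ & the closed subset where the log structure is nontrivial\\
$\pt_\N$ & the standard log point $\partial \A_\N$\\
$\hom$ & the mapping spectrum\\
$ad$, $ad'$ & the unit and the counit of an adjunction
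\end{tabular}

\section{Log motives}

We recall the axioms in \S\ref{axioms} and the subcategory $\sT^\ex$ in \S\ref{exact}. The computation with cones is in \S\ref{cones}.

\subsection{Log motivic \texorpdfstring{$\infty$-}{infinity }categories}
\label{axioms}

A \emph{dividing cover} is a surjective proper log \'etale monomorphism. Log blow-ups and subdivisions of fans give examples. A morphism $f\colon X\to S$ is \emph{vertical} at $x$ if the image of $\ol{\cM}_{S,f(x)}$ lies in no proper face of $\ol{\cM}_{X,x}$. Such points form an open subscheme $X-\partial_SX$.

\begin{df}
\label{ax}
A \emph{log motivic $\infty$-category} is a dividing Nisnevich sheaf $\sT$ of stable presentably symmetric monoidal $\infty$-categories on $\lSch/B$ with the properties below. For $f\colon X\to S$, we write $f^*$ or $(-)|_X$ for $\sT(f)$, and $f_*$ for its right adjoint.
\begin{itemize}
\item (lSm) If $f$ is log smooth, then $f^*$ has a left adjoint $f_\sharp$ that commutes with every base change and satisfies the projection formula. We put $M_S(X):=f_\sharp\unit$.
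\item (Loc) If $i$ is a strict closed immersion with open complement $j$, then $i_*$ is fully faithful and $(i^*,j^*)$ is conservative.
\item (Inv) For $X\in \lSm/S$, the functor $M_S$ inverts $X\times\A^1\to X$, the dividing covers of $X$, and $X-\partial_SX\to X$.
\item (Stab) The object $\unit(1):=\cofib(M_S(S)\xrightarrow{0} M_S(S\times\P^1))[-2]$ is invertible.
\item (Gen) The objects $M_S(X)(d)[n]$ with $X\in\lSm/S$ and $d,n\in\Z$ generate $\sT(S)$ under colimits.
\item (Bd) Let $X$ have a chart $\N$. With $p:=p_X$, $i\colon\ul{\partial X}\to\ul{X}$, and $q\colon\partial X\to\ul{X}$, the following square of units is cartesian:
\begin{equation}
\label{bd}
\begin{tikzcd}
\id\ar[r]\ar[d]&i_*i^*\ar[d]\\
p_*p^*\ar[r]&q_*q^*.
\end{tikzcd}
\end{equation}
\end{itemize}
\end{df}

This is \cite[Definition 2.1.1]{Par} without its $\kappa$-compactness clause and its second to last axiom. Hence our results cover every $\sT$ considered there. We fix $\sT$ for the rest of the paper.

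We use the following formal consequences freely; compare \cite[\S\S 1.1, 2.3]{CD19}.
\begin{itemize}
\item Every $f_*$ commutes with log smooth base change. This is adjoint to (lSm).
\item For $i$ and $j$ as in (Loc), we have $j^*j_\sharp\simeq\id$ and a cofiber sequence $j_\sharp j^*\to\id\to i_*i^*$. Consequently, $i_*$ commutes with every base change.
\item For a dividing cover $d$, we have $d_\sharp d^*\simeq \id\simeq d_*d^*$.
\item Restriction to an open covering is conservative, and $M_S$ satisfies the Mayer-Vietoris property for open coverings.
\end{itemize}

We also use toric resolution \cite[Theorem 11.1.9]{CLS} in the following form.
\begin{itemize}
\item (Res) Zariski locally, every $X\in\lSch/B$ has a dividing cover $X'$ such that all the monoids $\ol{\cM}_{X',x}$ are free. Near each $x\in X'$ there is then a chart $\N^r\simeq\ol{\cM}_{X',x}$.
\end{itemize}

\begin{df}
For $\cF\in\sT(X)$ and any morphism $Y\to X$ in $\lSch/B$, put
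\[
\Gamma(Y,\cF):=\prod_{d\in\Z}\hom_{\sT(Y)}(\unit(d),\cF|_Y).
\]
This is contravariant in $Y$.
\end{df}

If $Y\in\lSm/X$, then $\Gamma(Y,\cF)\simeq\prod_d\hom(M_X(Y)(d),\cF)$. This has three consequences.
\begin{itemize}
\item[($\Gamma$1)] On $\lSm/X$, the functor $\Gamma(-,\cF)$ inverts every morphism inverted by $M_X$, and it satisfies the Mayer-Vietoris property.
\item[($\Gamma$2)] If $\Gamma(Y,\cF)=0$ for all $Y\in\lSm/X$, then $\cF=0$. When $X$ is a scheme, smooth schemes $Y$ suffice, because $Y-\partial_XY$ is a smooth scheme.
\item[($\Gamma$3)] For $f\colon X\to S$ and $T\in\lSm/S$, we have $\Gamma(T,f_*\cF)\simeq\Gamma(T\times_SX,\cF)$.
\end{itemize}

\subsection{Exact log smooth motives}
\label{exact}

Let $\sT^\ex(S)\subset\sT(S)$ be the full subcategory generated under colimits by $M_S(V)(d)[n]$ with $V\in\eSm/S$ and $d,n\in\Z$. These subcategories are preserved by every $f^*$, and by $f_\sharp$ for $f\in\eSm$. The inclusion has a right adjoint $\varphi^*$, and the right adjoint of $f^*$ on $\sT^\ex$ is $f_*^\ex:=\varphi^*f_*$. By adjunction, $f_*^\ex$ commutes with exact log smooth base change.

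For $\cF\in\sT(S)$, the counit $\varphi^*\cF\to\cF$ is inverted by $\Gamma(V,-)$ for every $V\in\eSm/S$. Moreover, $\varphi^*\cF=0$ if and only if $\Gamma(V,\cF)=0$ for all such $V$.

\begin{lem}
\label{test}
Let $\cF\in\sT(S)$ satisfy $\varphi^*\cF=0$. Then $p_{V*}(\cF|_V)=0$ for every $V\in\eSm/S$.
\end{lem}
\begin{proof}
If $T$ is smooth over $\ul{V}$, then $T\times_{\ul{V}}V\in\eSm/S$. Apply ($\Gamma$3) and ($\Gamma$2).
\end{proof}

\subsection{A computation with cones}
\label{cones}

For $x=(x_1,\ldots,x_r)$ and $a=(a_1,\ldots,a_r)$, write $x^a:=x_1^{a_1}\cdots x_r^{a_r}$.

\begin{prop}
\label{toric}
Let $r\geq1$ and $a\in\Z_{>0}^r$. Regard
\[
\A_{\N^r}\times\G_m\hookrightarrow\A_{\N^r}\times\A_\N
\xrightarrow{(x,z)\mapsto(x,\,x^az)}\A_{\N^r}\times\A_\N
\]
as morphisms over $\A_\N$ by the second projection of the last term. The three terms are log smooth over $\A_\N$. For every $S\to\A_\N$, the functor $M_S$ inverts the pullbacks of both morphisms.
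\end{prop}
\begin{proof}
By (lSm), we may take $S=\A_\N$. Let $h$ be the last coordinate on $\Z^{r+1}$. A fan $\Sigma$ in this lattice on which $h\geq0$ defines a toric log scheme $\T_\Sigma$ over $\A_\N$. It is log smooth over $\A_\N$ because $h$ is primitive. Write $M(\Sigma)$ for its motive. Its vertical locus corresponds to the subfan of cones that have no ray in $\ker h$. By (Inv), $M(\Sigma)$ does not change when we pass to this subfan or to a subdivision.

Let $w_0,\ldots,w_n$ be linearly independent rational vectors with $h(w_i)=1$, and put
\[
\rho:=\Cone(w_0),\quad
\gamma:=\Cone(w_0,\ldots,w_n),\quad
\gamma^+:=\Cone(w_0,w_1-w_0,\ldots,w_n-w_0).
\]
We claim that both arrows in
\begin{equation}
\label{simplex}
M(\rho)\to M(\gamma)\to M(\gamma^+)
\end{equation}
are isomorphisms. This is clear for $n=0$. Otherwise, cut $\gamma^+$ along $\Cone(w_1,\ldots,w_n)$. This gives a subdivision whose maximal cones are $\gamma$ and $\Cone(w_i,w_i-w_0:1\leq i\leq n)$. The vertical subfan of this subdivision is $\gamma$, and that of $\gamma^+$ is $\rho$. Hence the second arrow and the composite are isomorphisms, which proves the claim.

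Now put $v_0:=(0,1)$ and $v_i:=(e_i/a_i,1)$, where $e_1,\ldots,e_r$ is the standard basis of $\Z^r$. The morphisms in the statement are induced by the inclusions
\[
\Cone(v_1,\ldots,v_r)\subset\Cone(v_0,\ldots,v_r)\subset\Cone(v_0,v_1-v_0,\ldots,v_r-v_0).
\]
The second inclusion is inverted by \eqref{simplex}. The first is inverted because, by \eqref{simplex} again, $M(\Cone(v_1))$ maps isomorphically to the motives of both its source and its target.
\end{proof}

\section{Support property}

In \S\ref{basic}, we restate the support property as a vanishing statement. We prove it for nodes in \S\ref{nodes} and for the standard log point in \S\ref{point}. These two cases give Theorem \ref{intro.1} in \S\ref{proof}. We deduce Theorem \ref{intro.2} in \S\ref{base}.

\subsection{Basic properties}
\label{basic}

\begin{df}
A morphism $f\colon X\to S$ has the \emph{support property} if $Ex\colon j_\sharp g_*\to f_*j'_\sharp$ is an isomorphism for $\sT$ in every cartesian square \eqref{square} with $j$ an open immersion.

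Let $Z$ be a closed subset of $\ul{S}$, and let $Y$ be a log scheme over $\ul{S}$. We say that $\cF\in\sT(Y)$ \emph{vanishes over $Z$} if its restriction to the preimage of $Z$ is zero.
\end{df}

\begin{prop}
\label{criterion}
A morphism $f\colon X\to S$ has the support property if and only if, for every closed $Z\subset\ul{S}$, the functor $f_*$ preserves vanishing over $Z$. In particular, the support property is stable under composition, is Zariski local on the target, and holds for strict closed immersions.
\end{prop}
\begin{proof}
Let $j$ be the complement of $Z$. By (Loc), the objects of $\sT(X)$ that vanish over $Z$ are those of the form $j'_\sharp\cF$. The transformation $Ex$ is adjoint to the isomorphism $g_*\simeq g_*j'^*j'_\sharp\simeq j^*f_*j'_\sharp$. Hence it is identified with the counit
\begin{equation}
\label{counit}
j_\sharp j^*(f_*j'_\sharp\cF)\to f_*j'_\sharp\cF,
\end{equation}
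which is invertible exactly when $f_*j'_\sharp\cF$ vanishes over $Z$.
\end{proof}

\begin{thm}[Ayoub, Cisinski-D\'eglise]
\label{classical}
Every proper morphism in $\Sch/B$ has the support property.
\end{thm}
\begin{proof}
By \cite[Theorems 2.4.26(2), 2.4.28]{CD19}, this holds in every premotivic triangulated category over $\Sch/B$ with the localization property, $\A^1$-invariance, and an invertible Tate twist. The homotopy category of $\sT|_{\Sch/B}$ is one.
\end{proof}

\subsection{Support property for nodal morphisms}
\label{nodes}

\begin{const}
For $S\in\lSch/B$ and $t\in\cM_S(S)$, let $N_t:=S\times_{\A_\N}\A_{\N^2}$ be the log scheme of pairs of sections $(x,y)$ of $\cM$ with $xy=t$. The open subschemes where $x$, respectively $y$, is a unit are copies of $S\times\G_m$. Glue to the first a line $S\times\A^1$ with coordinate $x^{-1}$, and call the result $D_t$. Then glue to the second a line $S\times\A^1$ with coordinate $y^{-1}$, and call the result $W_t$.

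All three are log smooth over $S$. They are separated over $S$, since for $S=\A_\N$ the scheme $\ul{W_t}$ is the hypersurface $xy=t$ in $\A^1\times\P^1\times\P^1$. The function $y$ extends to $D_t$ by the formula $y=tx^{-1}$. The resulting morphism $D_t\to S\times\A^1$ is an isomorphism over $S\times\G_m$.
\end{const}

\begin{lem}
\label{sphere}
Let $t\in\cM_S(S)$.
\begin{enumerate}
\item[\textup{(1)}] $M_S(D_t)\to\unit$ is an isomorphism, and $\fib(M_S(W_t)\to\unit)\simeq\unit(1)[2]$.
\item[\textup{(2)}] Suppose that $t=x_0y_0$ with $x_0,y_0\in\cM_S(S)$. There is a dividing cover $\wt{W}\to W_t$ such that the section $(x_0,y_0)$ lifts to a strict closed immersion $c\colon S\to\wt{W}$ for which $M_S(\wt{W}-c(S))\to\unit$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition \ref{toric} with $r=a_1=1$, the functor $M_S$ inverts the inclusion into $N_t$ of the locus where $x$ is a unit. The Mayer-Vietoris property then gives $M_S(D_t)\simeq M_S(S\times\A^1)\simeq\unit$.

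In the situation of (2), put $z:=x/x_0=y_0/y$. The log blow-up of $N_t$ along the ideal $(x,x_0)$ has two charts. The chart where $x$ divides $x_0$ is $N_{x_0}$, with coordinates $(x,z^{-1})$. The chart where $x_0$ divides $x$ is $N_{y_0}$, with coordinates $(y,z)$. The blow-up is an isomorphism wherever $x$ or $y$ is a unit. It therefore extends to a dividing cover $\wt{W}\to W_t$, with
\[
\wt{W}=D_{x_0}\cup D_{y_0},\qquad D_{x_0}\cap D_{y_0}=S\times\G_m\quad(\text{coordinate }z).
\]
The functions $z^{-1}$ on $D_{x_0}$ and $z$ on $D_{y_0}$ define a morphism $\wt{W}\to S\times\P^1$ that is an isomorphism over $S\times\G_m$. Comparing the two Mayer-Vietoris squares, we see that $M_S$ inverts this morphism.

Let $c$ be the section $z=1$. It is a strict closed immersion, and it lifts $(x_0,y_0)$. The open subscheme $S\times\G_m$ is a neighborhood of this section in both $\wt{W}$ and $S\times\P^1$. Another application of the Mayer-Vietoris property gives
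\[
M_S(\wt{W}-c(S))\simeq M_S(S\times(\P^1-\{1\}))\simeq\unit.
\]
This proves (2). For arbitrary $t$, take $(x_0,y_0)=(1,t)$ to get $M_S(W_t)\simeq M_S(S\times\P^1)$ over $\unit$. This completes (1).
\end{proof}

\begin{df}
A morphism $\nu\colon X\to S$ is \emph{nodal} if $\ul{\nu}$ is an isomorphism and there is a strict $S$-morphism $X\to N_t$ for some $t\in\cM_S(S)$.
\end{df}

\begin{prop}
\label{nodal}
Every nodal morphism $\nu\colon X\to S$ has the support property.
\end{prop}
\begin{proof}
Factor $\nu$ as $X\xrightarrow{k}W_t\xrightarrow{f}S$, with $k$ strict and landing in $N_t$. Since $\ul{k}$ is a section of the separated morphism $\ul{f}$, the morphism $k$ is a strict closed immersion. Both $k_*$ and $f_\sharp$ commute with base change, so they preserve vanishing over closed subsets of $\ul{S}$. It is thus enough to show that
\[
(\nu_*\cF)(1)[2]\ \text{ is a retract of }\ f_\sharp k_*\cF
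\]
for every $\cF\in\sT(X)$.

Apply Lemma \ref{sphere}(2) over $X$ to the coordinates $(x_0,y_0)$ of $k$. We obtain a dividing cover $\wt{W}\to W_t\times_SX$ with projections $b\colon\wt{W}\to W_t$ and $\wt{f}\colon\wt{W}\to X$, and a section $c$ of $\wt{f}$ such that $bc=k$. Put
\[
\Lambda:=\fib(f_\sharp f^*\xrightarrow{ad'}\id),\qquad\Theta:=\wt{f}_\sharp c_*.
\]
By (Loc) and the projection formula, $\Theta\simeq\wt{f}_\sharp c_*c^*\wt{f}^*$ is the tensor product with the cofiber of $M_X(\wt{W}-c(X))\to M_X(\wt{W})$. Hence Lemma \ref{sphere} shows that $\Lambda$ and $\Theta$ are both isomorphic to the twist $(1)[2]$. In particular, they are equivalences.

Base change and dividing invariance give $\nu^*f_\sharp\simeq\wt{f}_\sharp b^*$. Define
\[
\epsilon\colon\nu^*f_\sharp\simeq\wt{f}_\sharp b^*\xrightarrow{ad}\wt{f}_\sharp c_*c^*b^*\simeq\Theta k^*,
\qquad
\theta\colon\nu^*\Lambda\to\nu^*f_\sharp f^*\xrightarrow{\epsilon f^*}\Theta\nu^*.
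\]
We have $\nu^*f_\sharp f^*\simeq M_X(\wt{W})\otimes\nu^*$, and the fiber of $\epsilon f^*$ is $M_X(\wt{W}-c(X))\otimes\nu^*$. By Lemma \ref{sphere}(2), the counit maps this fiber isomorphically to $\nu^*$. Since $\nu^*\Lambda$ is the fiber of the counit, $\theta$ is an isomorphism.

Put $\cG:=\nu_*\cF$. Let $e\colon\nu^*\cG\to\cF$ be the counit, and let $\phi\colon f^*\cG\to k_*\cF$ be its adjoint. The naturality of $\epsilon$ and the isomorphism $k^*k_*\simeq\id$ give a commutative diagram
\[
\begin{tikzcd}
\nu^*\Lambda\cG\ar[r]\ar[rd,"\theta"']&
\nu^*f_\sharp f^*\cG\ar[r,"\nu^*f_\sharp\phi"]\ar[d,"\epsilon"]&
\nu^*f_\sharp k_*\cF\ar[d,"\epsilon"]\\
&\Theta\nu^*\cG\ar[r,"\Theta e"]&\Theta\cF.
\end{tikzcd}
\]
The top row is the pullback of a morphism $\Lambda\cG\to f_\sharp k_*\cF$. Hence the morphism $\Lambda\nu_*\cF\to\nu_*\Theta\cF$ adjoint to $\Theta e\circ\theta$ factors through $f_\sharp k_*\cF$. This morphism is the mate of the isomorphism $\theta$ along the equivalences $\Lambda$ and $\Theta$, so it is an isomorphism. This gives the required retraction.
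\end{proof}

\begin{cor}
\label{product}
Let $X$ have a chart $\N^r$ with $r\geq1$, given by sections $x_1,\ldots,x_r$. Let $X_1$ be the scheme $\ul{X}$ with the log structure associated with the chart $\N$ given by $x_1\cdots x_r$. Then $X\to X_1$ has the support property.
\end{cor}
\begin{proof}
Let $X_n$ be $\ul{X}$ with the chart $\N^n$ given by $x_1,\ldots,x_{n-1}$ and $t_n:=x_n\cdots x_r$. Then $X_r=X$. Each $X_{n+1}\to X_n$ is nodal, because $(x_n,t_{n+1})$ defines a strict morphism $X_{n+1}\to N_{t_n}$.
\end{proof}

\subsection{Support property for the standard log point}
\label{point}

The next lemma is the only place where (Bd) is used.

\begin{lem}
\label{boundary}
Let $X$ have a chart $\N^r$ with $r\geq 1$. If $\cF\in\sT(X)$ vanishes over $\ul{\partial X}$, then so does $p_{X*}\cF$.
\end{lem}
\begin{proof}
The log schemes $X$ and $X_1$ in Corollary \ref{product} have the same boundary, so we may assume $r=1$. Let $j\colon X-\partial X\to X$ be the inclusion. Taking the fibers of the rows of \eqref{bd} gives $\ul{j}_\sharp\ul{j}^*\simeq p_{X*}j_\sharp j^*p_X^*$. The functor $j^*p_X^*\simeq\ul{j}^*$ is essentially surjective, and $\cF\simeq j_\sharp j^*\cF$. Hence $p_{X*}\cF$ is in the image of $\ul{j}_\sharp$.
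\end{proof}

\begin{lem}
\label{contraction}
Let $T\in\Sch/B$, $\cG\in\sT(T)$, and $a\in\Z_{>0}^r$ with $r\geq 1$. Let $V$ be the strict closed subscheme $x^a=0$ of $Y:=T\times\A_{\N^r}$. Then $\Gamma(Y,\cG)\to\Gamma(V,\cG)$ is an isomorphism.
\end{lem}
\begin{proof}
Let $j$ be the complement of $V$, over which $p_Y$ is an isomorphism. By (Loc) and Lemma \ref{boundary}, the fiber of the map is
\[
\Gamma(\ul{Y},p_{Y*}j_\sharp j^*(\cG|_Y))\simeq\Gamma(\ul{Y},\ul{j}_\sharp\ul{j}^*(\cG|_{\ul{Y}}))
\simeq\fib(\Gamma(\ul{Y},\cG)\to\Gamma(\ul{V},\cG)).
\]
Scalar multiplication by $\A^1$ contracts both $\ul{Y}$ and $\ul{V}$ onto the zero section. By $\A^1$-invariance, both $\Gamma(\ul{Y},\cG)$ and $\Gamma(\ul{V},\cG)$ restrict isomorphically to $\Gamma(T,\cG)$.
\end{proof}

For the rest of this subsection, we fix $S\in\Sch/B$ and put $X:=S\times\pt_\N$. Let $\pi\colon X\to S$ be the projection, and let $t\in\cM_X(X)$ be the generator of the chart.

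\begin{cor}
\label{conservative}
The functor $\pi^*$ is conservative.
\end{cor}
\begin{proof}
Suppose $\pi^*\cG=0$, and let $T$ be smooth over $S$. Then $\Gamma(T,\cG)$ is a retract of $\Gamma(T\times\A_\N,\cG)\simeq\Gamma(T\times\pt_\N,\cG)=0$. Apply ($\Gamma$2).
\end{proof}

\begin{const}
Let $u$ be the coordinate of $\G_m$. For $r\geq1$ and $a\in\Z_{>0}^r$, let $V_a$ be the strict closed subscheme $x^a=0$ of $S\times\G_m\times\A_{\N^r}$. The formula $t=ux^a$ makes $V_a$ log smooth over $X$. For a scheme $T$ smooth over $S\times\G_m$, put $V_{a,T}:=T\times_{S\times\G_m}V_a$.
\end{const}

\begin{prop}
\label{generators}
If $\cK\in\sT(X)$ satisfies $\Gamma(V_{a,T},\cK)=0$ for all $a$ and $T$, then $\cK=0$.
\end{prop}
\begin{proof}
We first show by induction on $r$ that $\cK_a:=p_{V_a*}(\cK|_{V_a})$ is zero. The open subscheme $x_i\neq0$ of $V_a$ is empty if $r=1$. Otherwise, replacing $u$ by $ux_i^{a_i}$ identifies it over $X$ with $V_{a'}\times\G_m$, where $a'$ omits $a_i$. By induction and smooth base change, $\cK_a$ is zero there. Hence $\cK_a$ is the direct image of an object $\cK'$ on the closed subscheme $S\times\G_m$ where all $x_i$ vanish. This subscheme is a section of the projection $\ul{V_a}\to S\times\G_m$, so $\cK'$ is the direct image of $\cK_a$ along the projection. By ($\Gamma$3), we have $\Gamma(T,\cK')\simeq\Gamma(V_{a,T},\cK)=0$ for all smooth $T$. Thus $\cK'=0$ and $\cK_a=0$.

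It remains to show $\Gamma(V,\cK)=0$ for $V\in\lSm/X$. By ($\Gamma$1), we may work Zariski locally on $V$, pass to a dividing cover, and remove $\partial_XV$. By (Res), we may therefore assume that $V$ has a chart $\N^r$, given by sections $y_1,\ldots,y_r$, such that $t=vy^a$ for a unit $v$. Verticality lets us take all $a_i>0$, and $r\geq1$ because $t$ is nowhere a unit.

Let $\lambda_1,\ldots,\lambda_r$ be the coordinates of $\G_m^r$, and consider the strict $X$-morphism
\[
V\times\G_m^r\to V_a,\qquad x_i=\lambda_iy_i,\quad u=v\lambda^{-a}.
\]
It identifies $V\times\G_m^r$ with the subfunctor of $V\times_XV_a$ where all $x_i/y_i$ are units. This subfunctor is open in a log blow-up, so it is log \'etale over $V\times_XV_a$. The projection $V\times_XV_a\to V_a$ is log smooth. Hence our morphism is strict and log smooth, so its underlying morphism is smooth. By ($\Gamma$3),
\[
\Gamma(V\times\G_m^r,\cK)\simeq\Gamma(\ul{V}\times\G_m^r,\cK_a)=0,
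\]
and $\Gamma(V,\cK)$ is a retract of this.
\end{proof}

Let $q\colon X\times\G_m\to X$ be the projection. Let $m\colon X\times\G_m\to X$ be the $S$-morphism with $m^*t=tz$, where $z$ is the coordinate of $\G_m$. Then $\pi q=\pi m$.

\begin{prop}
\label{torsor}
The exchange morphism $\beta\colon\pi^*\pi_*\cF\to q_*m^*\cF$ is an isomorphism for every $\cF\in\sT(X)$.
\end{prop}
\begin{proof}
By Proposition \ref{generators}, it suffices to show that $\Gamma(V,\beta)$ is an isomorphism for $V=V_{a,T}$. Put $Y:=T\times\A_{\N^r}$, which is log smooth over $S$ and contains $V$. Regard $V\times\G_m$ as a log scheme over $X$ by $t=ux^az$. Together with the projection to $V\subset Y$, this defines an $X$-morphism $\iota\colon V\times\G_m\to Y\times_SX$. Consider the square
\[
\begin{tikzcd}
\Gamma(Y,\pi_*\cF)\ar[r]\ar[d]&\Gamma(V,\pi_*\cF)\ar[d,"{\Gamma(V,\beta)}"]\\
\Gamma(Y\times_SX,\cF)\ar[r,"\iota^*"]&\Gamma(V\times\G_m,\cF).
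\end{tikzcd}
\]
It commutes, since the horizontal arrows are restrictions and each vertical arrow is a restriction followed by the counit $\pi^*\pi_*\cF\to\cF$.

The left arrow is an isomorphism by ($\Gamma$3), and the top arrow is one by Lemma \ref{contraction}. Take $uz$ as the new coordinate on the factor $\G_m$. Then $\iota$ becomes the pullback along $T\times_SX\xrightarrow{t}\A_\N$ of the composite in Proposition \ref{toric}. Hence the bottom arrow is an isomorphism by ($\Gamma$1), and so is the right arrow.
\end{proof}

\begin{prop}
\label{circle}
The morphism $\pi\colon S\times\pt_\N\to S$ has the support property.
\end{prop}
\begin{proof}
Let $C$ be the scheme $S$ with the log structure associated with the fs monoid $\langle t,x,y\mid xy=t^2\rangle$, all three generators being sent to $0$. Define $S$-morphisms $\nu,\xi\colon C\to X$ by $\nu^*t=t$ and $\xi^*t=x$. The pair $(x,y)$ defines a strict morphism $C\to N_{t^2}$, so $\nu$ is nodal.

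The formulas $x=tz$ and $y=tz^{-1}$ define a morphism $w\colon X\times\G_m\to C$ with $\nu w=q$ and $\xi w=m$. Since $\pi\nu=\pi\xi$, the isomorphism $\beta$ of Proposition \ref{torsor} factors as
\[
\pi^*\pi_*\cF\xrightarrow{Ex}\nu_*\xi^*\cF\xrightarrow{ad}\nu_*w_*w^*\xi^*\cF\simeq q_*m^*\cF.
\]
Thus $\pi^*\pi_*\cF$ is a retract of $\nu_*\xi^*\cF$.

Suppose that $\cF$ vanishes over a closed subset $Z\subset S$. Then so does $\xi^*\cF$, hence $\nu_*\xi^*\cF$ by Proposition \ref{nodal}, and hence $\pi^*\pi_*\cF$. Corollary \ref{conservative}, applied to $Z$, gives $(\pi_*\cF)|_Z=0$.
\end{proof}

\subsection{Proof of the support property}
\label{proof}

\begin{prop}
\label{forget}
For every $X\in\lSch/B$, the morphism $p_X$ has the support property.
\end{prop}
\begin{proof}
Suppose first that $X$ has a chart $\N$. Let $i\colon\partial X\to X$ be the inclusion, with complement $j$. Let $\cF\in\sT(X)$ vanish over a closed subset $Z\subset\ul{X}$, and consider the cofiber sequence
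\[
p_{X*}j_\sharp j^*\cF\to p_{X*}\cF\to p_{X*}i_*i^*\cF.
\]
The first term is zero on $\ul{\partial X}$ by Lemma \ref{boundary}, and it agrees with $\cF$ on $X-\partial X$. By (Loc), it vanishes over $Z$. We have $\partial X\simeq\ul{\partial X}\times\pt_\N$, so the last term is $\ul{i}_*\pi_*i^*\cF$. It vanishes over $Z$ by Proposition \ref{circle}. Hence so does $p_{X*}\cF$.

Together with Corollary \ref{product}, this settles the case of a chart $\N^r$, the case $r=0$ being trivial. The question is Zariski local on $\ul{X}$. By (Res), we may thus assume that there is a dividing cover $d\colon X'\to X$ such that $p_{X'}$ has the support property. Then
\[
p_{X*}\simeq p_{X*}d_*d^*\simeq\ul{d}_*p_{X'*}d^*.
\]
The three functors on the right preserve vanishing over closed subsets of $\ul{X}$; for $\ul{d}_*$ this is Theorem \ref{classical}.
\end{proof}

\begin{thm}
\label{main}
For every cartesian square \eqref{square} with $j$ an open immersion and $f$ proper, $Ex\colon j_\sharp g_*\to f_*j'_\sharp$ is an isomorphism, both for $\sT$ and for $\sT^\ex$.
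\end{thm}
\begin{proof}
We write the proof for $\sT^\ex$. For $\sT$, replace $\eSm$ by $\lSm$ and $\varphi^*$ by the identity.

Put $Z:=\ul{S}-\ul{U}$. Let $\cF$ be $j'_\sharp$ of an object of $\sT^\ex(U')$, and put $\cG:=\varphi^*f_*\cF$. As in \eqref{counit}, we must show that
\[
\cK:=\cofib(j_\sharp j^*\cG\to\cG)\in\sT^\ex(S)
\]
is zero. It suffices to show $\Gamma(V,\cK)=0$ for every $V\in\eSm/S$, and for this it suffices to show $p_{V*}(\cK|_V)=0$. This object is zero over $\ul{U}$, because $j^*\cK=0$. By (Loc), it remains to show that it vanishes over $Z$.

The object $p_{V*}((j_\sharp j^*\cG)|_V)$ vanishes over $Z$ by Proposition \ref{forget}. Next, let $f'\colon X':=X\times_SV\to V$ be the projection. Lemma \ref{test}, applied to the cofiber of $\cG\to f_*\cF$, and log smooth base change give
\[
p_{V*}(\cG|_V)\simeq p_{V*}((f_*\cF)|_V)\simeq p_{V*}f'_*(\cF|_{X'})\simeq\ul{f'}_*p_{X'*}(\cF|_{X'}).
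\]
Since $\cF$ vanishes over $Z$ and $\ul{f'}$ is proper, the last object vanishes over $Z$ by Proposition \ref{forget} and Theorem \ref{classical}. Hence $p_{V*}(\cK|_V)$ vanishes over $Z$.
\end{proof}

\begin{cor}
\label{redundant}
The square \eqref{bd} is cartesian for every $X\in\lSch/B$. In particular, the second to last axiom of \cite[Definition 2.1.1]{Par}, which asks this for $X$ log smooth over a scheme and for objects pulled back from that scheme, follows from the other axioms.
\end{cor}
\begin{proof}
Let $j$ be the complement of $\partial X$. The induced map between the fibers of the rows is $\ul{j}_\sharp\ul{j}^*\to p_{X*}j_\sharp j^*p_X^*$. It is invertible on $X-\partial X$, and both sides vanish over $\ul{\partial X}$ by Proposition \ref{forget}.
\end{proof}

\begin{exm}
The axiom (Bd) cannot be dropped from Definition \ref{ax} when $B\neq\emptyset$. The functor $X\mapsto X-\partial X$ preserves fiber products, strict closed immersions, and strict Nisnevich squares. It sends log smooth morphisms to smooth ones, and it inverts dividing covers and $X-\partial_SX\to X$. Hence $X\mapsto\SH(X-\partial X)$ satisfies all the other axioms. The support property for $\A_\N\to\A^1$ would then say that $j_\sharp\simeq j_*$ for $j\colon\G_m\to\A^1$, which is false.
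\end{exm}

\subsection{Base change and exceptional direct images}
\label{base}

A homomorphism $\theta\colon P\to Q$ of fs monoids is \emph{locally exact} if $P_{\theta^{-1}(G)}\to Q_G$ is exact for every face $G$ of $Q$. A morphism $g\colon S'\to S$ is \emph{$\Q$-integral} if all the homomorphisms $\ol{\cM}_{S,g(s')}\to\ol{\cM}_{S',s'}$ are locally exact. Such morphisms are stable under composition. Every exact log smooth morphism is $\Q$-integral by \cite[Lemma 1.3]{Nak09}. The next lemma therefore shows that $\Q$-integral morphisms are also stable under pullback.

\begin{lem}
\label{factor}
Zariski locally on $S'$, every $g\colon S'\to S$ in $\lSch/B$ is a strict closed immersion $S'\to V$ followed by a log smooth morphism $V\to S$. If $g$ is $\Q$-integral, then $V\to S$ can be taken exact.
\end{lem}
\begin{proof}
Let $\theta\colon P\to Q$ be the homomorphism $\ol{\cM}_{S,g(s')}\to\ol{\cM}_{S',s'}$ at a given point $s'$. After shrinking, $S$ and $S'$ are affine with charts $P$ and $Q$, and these charts are compatible with $\theta$ up to a homomorphism $P^\gp\to\cO^\times(S')$. Hence $(\theta,\id)\colon P\to Q\oplus P^\gp$ is a chart of $g$. On group envelopes it is injective with torsion free cokernel. So $V_0:=S\times_{\A_P}\A_{Q\oplus P^\gp}$ is log smooth over $S$, and it is exact over $S$ if $\theta$ is locally exact. The morphism $S'\to V_0$ is strict and affine of finite type, so it lifts to a strict closed immersion into some $V:=V_0\times\A^n$.
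\end{proof}

\begin{prop}
\label{pbc}
Let
\[
\begin{tikzcd}
X'\ar[r,"g'"]\ar[d,"f'"']&X\ar[d,"f"]\\
S'\ar[r,"g"]&S
\end{tikzcd}
\]
be a cartesian square in $\lSch/B$ with $f$ proper. Then $Ex\colon g^*f_*\to f'_*g'^*$ is an isomorphism for $\sT$. If $g$ is $\Q$-integral, then it is also an isomorphism for $\sT^\ex$.
\end{prop}
\begin{proof}
For $\sT$, the claim is Zariski local on $S'$, holds for log smooth $g$, and is stable under composition in $g$. By Lemma \ref{factor}, we may assume that $g$ is a strict closed immersion. On objects that vanish over $\ul{S'}$, both sides are zero by Theorem \ref{main}. On objects $g'_*\cF$, the map is the identity of $f'_*\cF$. By (Loc), every object is an extension of objects of these two kinds.

For $\sT^\ex$, it now suffices to show that $g^*\varphi^*\to\varphi^*g^*$ is an isomorphism. By considering the cofiber of the counit of $\varphi^*$, we reduce to showing that $\varphi^*\cK=0$ implies $\Gamma(Y,\cK)=0$ for every $Y\in\eSm/S'$. The morphism $Y\to S$ is $\Q$-integral. By the Mayer-Vietoris property and Lemma \ref{factor}, we may assume that it factors through a strict morphism $Y\to V$ with $V\in\eSm/S$. Lemma \ref{test} gives $p_{V*}(\cK|_V)=0$. The morphism $p_V$ is proper, and $p_Y$ is its pullback along $\ul{Y}\to\ul{V}$. The case of $\sT$ gives $p_{Y*}(\cK|_Y)=0$, so $\Gamma(Y,\cK)=0$.
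\end{proof}

The rest is formal, and we follow \cite[\S 3.7]{Par}. Put $\cC:=\lSch/B$. Let $\cE_1,\ldots,\cE_k$ be classes of morphisms that contain the identities and are stable under composition and pullback. For $L\subset\{1,\ldots,k\}$, let $\cC_L(\cE_1,\ldots,\cE_k)$ be the simplicial set whose $n$-simplices are the grids $[n]^k\to\cC$, with the directions in $L$ reversed, whose edges in direction $i$ are in $\cE_i$ and whose squares are cartesian. Such a class $\cE$ is \emph{admissible} if $p,pq\in\cE$ implies $q\in\cE$. We use three results of Liu and Zheng.
\begin{enumerate}
\item[(LZ1)] \cite[Proposition 2.2.4]{LZ}. Let $F\colon\cC_L(\cE_1,\ldots,\cE_k)\to\Cat$ be a functor, and let $J\subset L$. Suppose that the edges in the directions $J$ go to functors with right (resp.\ left) adjoints. Suppose also that the squares with exactly one direction in $J$ go to squares whose corresponding mates are invertible. Then passing to these adjoints and mates gives a functor on $\cC_{L-J}(\cE_1,\ldots,\cE_k)$.
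\item[(LZ2)] \cite[Theorem 1.5.4]{LZ}. Let $\cE_1,\cE_2\subset\cE_0$ be admissible, with $\cE_0$ stable under composition and every morphism of $\cE_0$ of the form $pq$ with $p\in\cE_1$ and $q\in\cE_2$. If $1,2\notin L$, then composition gives a categorical equivalence $\cC_L(\cE_1,\cE_2,\cE_3,\ldots)\to\cC_L(\cE_0,\cE_3,\ldots)$.
\item[(LZ3)] \cite[Example 1.4.29]{LZ}. The simplicial set $\cC_{\{2\}}(\cE_1,\cE_2)$ is categorically equivalent to the $\infty$-category $\Corr(\cC,\cE_1,\cE_2)$, whose morphisms from $S$ to $Y$ are the diagrams $Y\xleftarrow{g}X\xrightarrow{f}S$ with $g\in\cE_1$ and $f\in\cE_2$.
\end{enumerate}

A morphism $f$ in $\cC$ is \emph{compactifiable} if $\ul{f}$ is an open immersion followed by a proper morphism. By Nagata's theorem \cite{Con}, this is equivalent to $f$ being separated.

\begin{thm}
\label{shriek}
There are functors
\begin{align*}
\sT_!^*&\colon\Corr(\lSch/B,\textup{compactifiable},\textup{all})\to\Cat,\\
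(\sT^\ex)_!^*&\colon\Corr(\lSch/B,\textup{compactifiable},\Q\textup{-integral})\to\Cat
\end{align*}
that send $S$ to $\sT(S)$ and to $\sT^\ex(S)$, respectively, and send $Y\xleftarrow{g}X\xrightarrow{f}S$ to $g_!f^*$. Here $g_!$ is the right adjoint of $g^*$ if $g$ is proper, and the left adjoint of $g^*$ if $g$ is an open immersion.
\end{thm}
\begin{proof}
Let $\cE_1$, $\cE_2$, and $\cE_3$ be the classes of strict proper morphisms, open immersions, and proper morphisms. Let $\cE_4$ be the class of all morphisms in the case of $\sT$, and of $\Q$-integral morphisms in the case of $\sT^\ex$. Start with the composite
\[
\cC_{\{1,2,3,4\}}(\cE_1,\cE_2,\cE_3,\cE_4)\to\cC^\op\to\Cat
\]
of the diagonal with $\sT$ or $\sT^\ex$. By Proposition \ref{pbc} and (LZ1), we can pass to right adjoints in the directions $1$ and $3$. By Theorem \ref{main}, base change for $j_\sharp$, and (LZ1), we can then pass to left adjoints in the direction $2$. This gives a functor on $\cC_{\{4\}}(\cE_1,\cE_2,\cE_3,\cE_4)$.

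The classes $\cE_1$, $\cE_2$, $\cE_3$, and the class of strict separated morphisms are admissible. By Nagata's theorem, a strict separated morphism is an open immersion followed by a strict proper morphism. A separated morphism $X\to S$ is the proper morphism $X\to\ul{X}\times_{\ul{S}}S$ followed by a strict separated one. Two applications of (LZ2), followed by (LZ3), give the required functor. It extends the functors in the directions $2$ and $3$, which proves the last assertion.
\end{proof}

Restricting to the correspondences with $f=\id$ gives the functor $\sT^\ex_!$ of \cite[Theorem 1.2.2]{Par}.

\end{document}
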